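\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A nonsymmetric AFLT constant term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alba--Fateev--Litvinov--Tarnopolskiy (AFLT) integral and its $q$-analogue
evaluate the Selberg average of two symmetric Jack or Macdonald polynomials.
We solve the corresponding problem for nonsymmetric polynomials. For every
$0\le m\le n$ we give a product formula for the $q$-Morris--Aomoto constant
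term of an arbitrary nonsymmetric Macdonald polynomial against an arbitrary
$m$-symmetric Macdonald function. The case $m=0$ is the AFLT-type $q$-Morris
identity, and for $m=n$ both polynomials are nonsymmetric in all $n$
variables. We deduce an AFLT identity for the Macdonald polynomials in
superspace. We also obtain a Pieri rule for nonsymmetric Macdonald
polynomials, in every degree, in which each coefficient is a single product.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's integral \cite{Sel} has a $q$-analogue that can be written as a
constant term. Let $a,b\ge0$ and $c\ge1$ be integers, let $t=q^c$ and
$0\le m\le n$, and put
\[
W(x):=\prod_{1\le i<j\le n}(x_i/x_j)_c\,(qx_j/x_i)_c,\qquad
g_m(x):=\prod_{i=1}^n(1/x_i)_{a+\chi(i\le m)}\,(qx_i)_b .
\]
Here $(z)_k:=(z;q)_\infty/(zq^k;q)_\infty$ for $k\in\Z$, and $\chi$ is the
indicator of a statement. Then $\CT_x g_m(x)W(x)$ equals
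\begin{equation}\label{eq-M}
M_m:=\prod_{i=0}^{n-1}
\frac{(q)_{ic+a+b}(q)_{(i+1)c}}{(q)_{ic+a}(q)_{ic+b}(q)_c}
\prod_{j=1}^m\frac{1-q^{a+b+1}t^{n-j}}{1-q^{a+1}t^{n-j}} .
\end{equation}
For $m=0$ this is the $q$-Morris identity of Habsieger \cite{Hab} and Kadell
\cite{Kad88}. For general $m$ it is a form of Kadell's $q$-analogue of
Aomoto's integral \cite{Aom,Kad88}.

The product form survives when suitable polynomials are inserted. Kadell
\cite{Kad97} inserted one Jack polynomial, and Kaneko \cite{Kan} and
Macdonald \cite{Mac95} inserted one Macdonald polynomial $P_\lambda$. In 2011,
Alba, Fateev, Litvinov and Tarnopolskiy \cite{AFLT} found that two Jack
polynomials can be inserted if the alphabet of the second one is shifted.
Albion, Rains and Warnaar \cite{ARW} lifted this to Macdonald polynomials. In
constant term form \cite{Zhou}, their theorem is a product formula for
\begin{equation}\label{eq-AFLT}
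\CT_x P_\lambda(x^{-1})\,
P_\mu\Big[x_1+\cdots+x_n+\frac{q^{c-b-1}-q^a}{1-t}\Big]\,g_0(x)W(x).
\end{equation}

The weight $W$ is also the orthogonality weight of the nonsymmetric Macdonald
polynomials $E_\eta$, so one may ask for a nonsymmetric version of
\eqref{eq-AFLT}. Evaluations with one nonsymmetric polynomial go back to
Baker and Forrester \cite{BF} and Marshall \cite{Mar}. The closest result for
two polynomials is due to Huang, Jiang and Zhou \cite{HJZ}. They treat
polynomials that are $t$-antisymmetric in one block of variables and
symmetric in the other, for those labels at which the polynomials factor into
symmetric Macdonald polynomials. We know of no earlier formula for an
arbitrary pair. The purpose of this paper is to give one.

We need some notation. For $\nu\in\Z^\ell$, let $\nu^+$ be the decreasing
rearrangement of $\nu$, let $|\nu|:=\sum_i\nu_i$, and set
\[
l_i(\nu):=\#\{j<i:\nu_j\ge\nu_i\}+\#\{j>i:\nu_j>\nu_i\},\qquad
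\bar\nu_i:=q^{\nu_i}t^{-l_i(\nu)} .
\]
Let $\rho_N:=(1,t,\ldots,t^{N-1})$. A star indicates that $q,t$ are replaced
by $q^{-1},t^{-1}$ in the coefficients. For $\ell\ge m$ define
\begin{equation}\label{eq-e}
[u]_{\nu^+}:=\prod_{i=1}^\ell(ut^{1-i})_{\nu_i^+},\qquad
e_\nu(u):=[u]_{\nu^+}\prod_{i=1}^m\frac{1-u\bar\nu_i}{1-ut^{1-i}} .
\end{equation}
Put $\varepsilon_{ij}:=\chi(j\le m,\ j<i)$ and
$\varepsilon'_{ij}:=\chi(j\le m,\ j\le i)$. For $\nu\in\N^\ell$ define
\begin{equation}\label{eq-H}
H_\nu(y_1,\ldots,y_n):=\prod_{j=1}^m(1-t^\ell y_j)
\prod_{i=1}^\ell\prod_{j=1}^n
\frac{(t^{l_i(\nu)}y_j)_{\varepsilon_{ij}-\nu_i}}
{(t^{l_i(\nu)+1}y_j)_{\varepsilon'_{ij}-\nu_i}} .
\end{equation}

The second polynomial will be Lapointe's $m$-symmetric Macdonald function
$\cP_\nu(x_1,\ldots,x_m;X)$ \cite{Lap}. It is obtained from $E_\nu$ by
$t$-symmetrizing in the variables $X=x_{m+1}+x_{m+2}+\cdots$. We normalize it
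so that its value at $\rho_N$ is $e_\nu(t^N)$; see Section~\ref{sec-msym}.
For $m=0$ it is a multiple of $P_{\nu^+}$. For $\nu\in\N^m$ it restricts to a
multiple of $E_{(\nu,0,\ldots,0)}$ in any number $N\ge m$ of variables. Write
\begin{equation}\label{eq-tilde}
\widetilde\cP_\nu(x):=\cP_\nu\Big(x_1,\ldots,x_m;
\Big[x_{m+1}+\cdots+x_n+\frac{q^{c-b-1}-q^a}{1-t}\Big]\Big).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm-main}
Let $0\le m\le n$ and $\ell\ge m$. For all $\eta\in\Z^n$ and $\nu\in\N^\ell$,
\begin{multline}\label{eq-main}
\CT_x E^*_\eta(x^{-1})\,\widetilde\cP_\nu(x)\,g_m(x)W(x)\\
=M_m\,(q^{b+1}t^{n-1})^{|\eta|-|\nu|}\,E_\eta^*(\rho_n^{-1})\,
\frac{[q^{-b}]_{\eta^+}\;e_\nu(q^{a+b+1}t^{n-1})}{e_\eta(q^{a+1}t^{n-1})}\,
H_\nu(q^{-b}\bar\eta).
\end{multline}
The expression following $M_m$ is to be reduced as a rational function of
independent quantities $q^a,q^b,t$. It is then regular at the given values.
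\end{theorem}

Note that (i) the value $E^*_\eta(\rho_n^{-1})$ is a product by Cherednik's
evaluation formula, so the right-hand side is completely factored; (ii) for
$m=0$, symmetrizing $E_\eta$ gives back \eqref{eq-AFLT}; (iii) for $m=n$ the
factor $g_n$ is the ordinary $q$-Morris factor with parameters $a+1,b$, and
neither polynomial need have any symmetry in $x_1,\ldots,x_n$.

The formula remains a product after antisymmetrization. For $r\le m$, let
$\cA_r$ be the $t$-antisymmetrizer in $x_1,\ldots,x_r$, and put
\[
D_r(x;y):=t^{-\binom r2}\prod_{1\le i<j\le r}
\frac{(tx_i-x_j)(y_i-ty_j)}{(1-tx_iy_j)(1-x_jy_i)} .
\]

\begin{cor}\label{cor-anti}
Let $r\le m$. Identity \eqref{eq-main} remains true if $\widetilde\cP_\nu$ is
replaced by $\cA_r\widetilde\cP_\nu$ and the rational function on the right
is multiplied by $D_r(\bar\nu^{-1};q^{-b}\bar\eta)$. If moreover $E_\eta$ is
replaced by $\cA_rE_\eta$ on the left, the constant term is multiplied by
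$\prod_{i=1}^r(1-t^i)/(1-t)$.
\end{cor}

The Macdonald polynomials in superspace \cite{BDLM} are built from the
polynomials $\cA_m\cP_\nu$. The case $r=m$ is therefore an AFLT identity in
superspace, for all pairs of superpartitions of fermionic degree $m$. The
case $m=n$ with $\nu_i=0$ for $i>r$ has the symmetry type considered in
\cite{HJZ}, now with no condition on $\eta$.

Our second application concerns Pieri rules. For nonsymmetric Jack and
Macdonald polynomials, product formulas are known for multiplication by the
elementary symmetric polynomials of degrees $1$ and $n-1$ \cite{FM,Bar09}.
The known formulas in the intermediate degrees are sums \cite{Bar12}. A
different set of generators gives products in every degree. Define $\psi_r$ by
\[
\sum_{r\ge0}\psi_r(x)w^r:=\prod_{i=1}^n\frac{(x_iw)_\infty}{(tx_iw)_\infty}.
\]
Taking logarithms shows that $\psi_1,\ldots,\psi_n$ generate the ring of
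symmetric polynomials over $\mathbb{Q}(q,t)$. Let $\mathcal N_\eta$ be the
squared norm of $E_\eta$ divided by that of $1$, which is a known product
\cite{Che}.

\begin{cor}\label{cor-pieri}
Let $q,t$ be indeterminates and take $m=\ell=n$ in \eqref{eq-H}. For
$\nu\in\N^n$ and $r\ge0$,
\[
\psi_rE_\nu=t^{nr}E_\nu(\rho_n)
\sum_{\substack{\eta\in\N^n\\|\eta|=|\nu|+r}}
\frac{E^*_\eta(\rho_n^{-1})}{\mathcal N_\eta}\,
\frac{[t^{-1}]_{\eta^+}}{[qt^{n-1}]_{\eta^+}}\,
H_\nu(z\bar\eta)\Big|_{z=1/t}\,E_\eta .
\]
Here common factors $1-tz$ are cancelled before setting $z=1/t$.
\end{cor}

We prove Theorem~\ref{thm-main} by showing that two rational functions of
$q^a$ agree at infinitely many points. There are three steps.
\begin{enumerate}
\item \textbf{Rationality.} We compute the constant term for $\nu=0$. This
shows that the normalized constant term of every Laurent polynomial is
rational in $q^a$, $q^b$ and $t$.
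\item \textbf{Special points.} When $q^{a+b+1}=t^{N-n+1}$, the shift in
\eqref{eq-tilde} consists of $N-n$ ordinary variables. We then write the
normalized constant term as a series over spectral vectors.
\item \textbf{Summation.} Evaluation duality turns this series into a Cauchy
sum, whose value is a product.
\end{enumerate}
In the symmetric theory, the use of duality together with a Cauchy identity
is due to Warnaar \cite{War}; see also \cite{ARW}.

Section~\ref{sec-pre} recalls the results that we quote.
Section~\ref{sec-msym} treats the $m$-symmetric functions, and
Section~\ref{sec-mom} carries out Step (1). Steps (2) and (3) are in
Section~\ref{sec-proof}. The two corollaries are proved in
Section~\ref{sec-cor}.

\section{Preliminaries}\label{sec-pre}

Unless a constant term is being taken, $q$ and $t$ are indeterminates and
$\F:=\mathbb{Q}(q,t)$. A composition $\nu\in\N^\ell$ may be padded with
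zeros. This leaves $\bar\nu_1,\ldots,\bar\nu_\ell$ unchanged and gives
$\bar\nu_i=t^{1-i}$ for $i>\ell$. The numbers $l_i(\nu)$ are a permutation of
$0,\ldots,\ell-1$, and the $\bar\nu_i$ are a permutation of the
$q^{\nu_i^+}t^{1-i}$. In plethystic brackets, the power sum $p_k$ takes the
value $(u^k-v^k)/(1-t^k)$ on $(u-v)/(1-t)$.

\subsection{Symmetric Macdonald polynomials}
We use the following facts from \cite[Chapter VI]{Mac95}. We have
$P_\lambda^*=P_\lambda$, and there are $b_\lambda,\pi_\lambda\in\F^\times$
such that
\begin{equation}\label{eq-cauchy0}
\prod_{i,j}\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty}
=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\qquad
P_\lambda\Big[\frac{1-u}{1-t}\Big]=\pi_\lambda[u]_\lambda .
\end{equation}
In particular,
\begin{equation}\label{eq-binom}
\prod_j\frac{(uy_j)_\infty}{(y_j)_\infty}
=\sum_\lambda b_\lambda\pi_\lambda[u]_\lambda P_\lambda(y).
\end{equation}
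For a partition $\lambda$ with at most $n$ parts, the Kaneko--Macdonald
identity \cite{Kan,Mac95,Zhou} reads
\begin{equation}\label{eq-KM}
\CT_xP_\lambda(x^{-1})g_0(x)W(x)=M_0\,q^{(b+1)|\lambda|}P_\lambda(\rho_n)
\frac{[q^{-b}]_\lambda}{[q^{a+1}t^{n-1}]_\lambda}.
\end{equation}

Identity \eqref{eq-KM} holds for every decreasing $\lambda\in\Z^n$. Indeed,
$g_0$ is a constant times $\prod_ix_i^{-a}(q^{1-a}x_i)_{a+b}$. Rescaling $x$
by $q^a$ turns the left-hand side into $q^{-a|\lambda|}$ times a fixed
multiple of the one for $(\lambda+a^n,0,a+b)$ in place of $(\lambda,a,b)$.
The latter is given by \eqref{eq-KM} if $\lambda_n+a\ge0$. Otherwise it
vanishes by orthogonality, and so does the formula. Dividing by the case
$\lambda=0$ gives the claim.

\subsection{Hecke operators}
On Laurent polynomials in $x_1,\ldots,x_N$, let $s_i$ interchange $x_i$ and
$x_{i+1}$, and define
\begin{gather*}
T_i:=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
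(\omega f)(x):=f(qx_N,x_1,\ldots,x_{N-1}),\\
Y_i:=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
The operator $T_i$ commutes with multiplication by functions fixed by $s_i$,
and $T_if=tf$ exactly when $s_if=f$. Directly from the definition,
\begin{equation}\label{eq-Tx}
T_ix_i=x_{i+1},\qquad T_ix_{i+1}^{-1}=x_i^{-1},\qquad
(T_if)(\rho_N)=tf(\rho_N).
\end{equation}

The $T_i$ satisfy the braid relations, so $T_\sigma$ is defined for every
permutation $\sigma$. Write $\operatorname{inv}\sigma$ for its length. With
$\sigma$ running over the permutations of $\{m+1,\ldots,N\}$, put
\[
\cS:=\sum_\sigma T_\sigma\Big/\sum_\sigma t^{\operatorname{inv}\sigma}.
\]
This is a projection onto the Laurent polynomials symmetric in
$x_{m+1},\ldots,x_N$, which we call \emph{$m$-symmetric}. It satisfies
$\cS T_i=t\cS$ for $i>m$, and $(\cS f)(\rho_N)=f(\rho_N)$. With $\sigma$
running over the permutations of $\{1,\ldots,r\}$, put
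$\cA_r:=\sum_\sigma(-t)^{-\operatorname{inv}\sigma}T_\sigma$. Then \cite{Mar}
\begin{equation}\label{eq-A}
\cA_rf=t^{-\binom r2}\prod_{1\le i<j\le r}\frac{tx_i-x_j}{x_i-x_j}
\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma f .
\end{equation}

\subsection{Nonsymmetric Macdonald polynomials}
For $\gamma\in\Z^N$, let $E_\gamma$ be the Laurent polynomial in which
$x^\gamma$ has coefficient $1$ and which satisfies
$Y_iE_\gamma=\bar\gamma_iE_\gamma$ for all $i$. For example,
$E_{(0,1)}=x_2$ and $E_{(1,0)}=x_1+\frac{q(1-t)}{1-qt}x_2$. The following
properties are standard \cite{Che,Mac03,Mar}.
\begin{enumerate}
\item[(E1)] The $E_\gamma$ are homogeneous and unitriangular in the
monomials, with coefficients regular at $t=q^c$. Those with $\gamma\in\N^N$
form a basis of the polynomials, and $E_{\gamma+1^N}=x_1\cdots x_NE_\gamma$.
The $E_\gamma$ with $\gamma^+=\lambda$ span a space containing $P_\lambda$.
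\item[(E2)] If $\gamma_i=\gamma_{i+1}$, then $T_iE_\gamma=tE_\gamma$.
Otherwise $T_iE_\gamma\in\F E_\gamma+\F^\times E_{s_i\gamma}$.
\item[(E3)] For $\gamma\in\N^N$, setting $x_N=0$ in $E_\gamma$ gives
$E_{(\gamma_1,\ldots,\gamma_{N-1})}$ if $\gamma_N=0$, and $0$ otherwise.
\item[(E4)] $E_\gamma(\rho_N)$ is a power of $t$ times a ratio of products of
factors $1-q^it^j$ with $i\ge1$ and $j\ge0$.
\item[(E5)] The bilinear form defined by
$\{f,E_\gamma\}:=f(\bar\gamma^{-1})E_\gamma(\rho_N)$ is symmetric, and each
$T_i$ is self-adjoint for it.
\item[(E6)] For $N=n$ and $t=q^c$, the $E_\gamma$ are orthogonal for
$\langle f,g\rangle:=\CT_xf(x)g^*(x^{-1})W(x)$, and
$\langle T_if,T_ig\rangle=\langle f,g\rangle$.
\end{enumerate}
By (E6),
\begin{equation}\label{eq-proj}
\langle f,\cS g\rangle=\langle f,g\rangle\qquad
\text{whenever $f$ is $m$-symmetric.}
\end{equation}
We also need the Cauchy identity of Mimachi and Noumi \cite{MN}: there are
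$a_\gamma\in\F$ such that
\begin{equation}\label{eq-MN}
\Omega_N(x;y):=\prod_{i,j=1}^N
\frac{(q^{\chi(j\le i)}tx_iy_j)_\infty}{(q^{\chi(j<i)}x_iy_j)_\infty}
=\sum_{\gamma\in\N^N}a_\gamma E_\gamma(x)E^*_\gamma(y).
\end{equation}

\section{The $m$-symmetric Macdonald functions}\label{sec-msym}

The functions in this section were introduced by Lapointe \cite{Lap}. Their
Cauchy identity, evaluation and symmetry were studied by Concha and Lapointe
\cite{CL}. We prove the versions that we need, since the exact position of
the powers of $q$ in the kernel determines the shift in \eqref{eq-tilde}.

\subsection{Stability and duality}
Two compositions are in the same \emph{class} if they differ by a permutation
of the entries after the $m$th. The numbers
$\bar\gamma_1,\ldots,\bar\gamma_m$ depend only on the class of $\gamma$, and
so does $e_\gamma$. Let $V_\gamma$ be the span of the $E_{\gamma'}$ with
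$\gamma'$ in the class of $\gamma$.

\begin{lem}\label{lem-line}
The $m$-symmetric elements of $V_\gamma$ form the line spanned by
$\cS E_\gamma\ne0$. Every $E_{\gamma'}$ of the class occurs in $\cS E_\gamma$
with a nonzero coefficient.
\end{lem}

\begin{proof}
By (E2), the space $V_\gamma$ is stable under $T_i$ for $i>m$, and
$\cS E_{s_i\gamma}$ is a multiple of $\cS E_\gamma$. So $\cS V_\gamma$ has
dimension at most one. It is nonzero because
$(\cS E_\gamma)(\rho_N)=E_\gamma(\rho_N)\ne0$.

Let $i>m$ and $\gamma'_i\ne\gamma'_{i+1}$. The component of $\cS E_\gamma$ in
the span of $E_{\gamma'}$ and $E_{s_i\gamma'}$ is zero or an eigenvector of
$T_i$. Neither of these two polynomials is an eigenvector. Hence their
coefficients vanish together or not at all, and the second claim follows.
\end{proof}

Let $N>m$ and $\gamma\in\N^N$, and set $x_N=0$ in $\cS E_\gamma$. By (E3) and
Lemma~\ref{lem-line}, the result is zero if $\gamma_{m+1},\ldots,\gamma_N$
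are all positive. Otherwise it is a nonzero multiple of the corresponding
polynomial in $N-1$ variables.

Let $R_m$ be the ring of polynomials in $x_1,\ldots,x_m$ whose coefficients
are symmetric functions of $X$. We conclude that each $\nu\in\N^\ell$
determines, up to a scalar, an element $\cP_\nu\in R_m$ that restricts to a
nonzero multiple of $\cS E_\nu$ in $N$ variables for all $N\ge\ell$. In
degree $d$, restriction to $N\ge m+d$ variables is injective. So the
$\cP_\nu$, one for each class, form a basis of $R_m$.

\begin{lem}[Duality]\label{lem-dual}
Let $\nu,\gamma\in\N^N$. In $N$ variables,
\[
\cP_\gamma(\bar\nu^{-1})\,\cP_\nu(\rho_N)
=\cP_\nu(\bar\gamma^{-1})\,\cP_\gamma(\rho_N).
\]
For $r\le m$ we also have
$(\cA_r\cP_\gamma)(\bar\nu^{-1})\,\cP_\nu(\rho_N)
=(\cA_r\cP_\nu)(\bar\gamma^{-1})\,\cP_\gamma(\rho_N)$.
\end{lem}

\begin{proof}
By (E5), the operators $\cS$ and $\cA_r$ are self-adjoint. If $f$ is
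$m$-symmetric, then $\{f,\cS E_\gamma\}=\{f,E_\gamma\}$, and therefore
$\{f,\cP_\gamma\}=f(\bar\gamma^{-1})\cP_\gamma(\rho_N)$. Apply this to both
sides of $\{\cP_\gamma,\cP_\nu\}=\{\cP_\nu,\cP_\gamma\}$ and of
$\{\cA_r\cP_\gamma,\cP_\nu\}=\{\cA_r\cP_\nu,\cP_\gamma\}$.
\end{proof}

\subsection{The Cauchy identity}
Define
\[
K(x;y):=\prod_{i,j\ge1}
\frac{(q^{\varepsilon'_{ij}}tx_iy_j)_\infty}
{(q^{\varepsilon_{ij}}x_iy_j)_\infty}.
\]
For $N\ge m$, the product over $i$ telescopes at $x=\rho_N$ and gives
\begin{equation}\label{eq-Krho}
K(\rho_N;y)=\prod_j\frac{(q^{\chi(j\le m)}t^Ny_j)_\infty}{(y_j)_\infty}.
\end{equation}

\begin{prop}\label{prop-cauchy}
There are $\beta_\gamma\in\F$ such that
$K(x;y)=\sum_\gamma\beta_\gamma\cP_\gamma(x)\cP^*_\gamma(y)$, where $\gamma$
runs over representatives of the classes.
\end{prop}

\begin{proof}
First symmetrize \eqref{eq-MN} in all of its $x$-variables, of which we take
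$N'$. The result is $\sum_\lambda P_\lambda(x)Q_\lambda(y)$, where
$Q_\lambda$ lies in the span of the $E^*_\gamma$ with $\gamma^+=\lambda$.
Symmetrization preserves the value at $x=\rho_{N'}$. With $v=t^{N'}$ we
therefore have
\[
\sum_\lambda\pi_\lambda[v]_\lambda Q_\lambda(y)
=\Omega_{N'}(\rho_{N'};y)=\prod_j\frac{(qvy_j)_\infty}{(y_j)_\infty}.
\]
Comparison with \eqref{eq-binom} gives
$Q_\lambda=b_\lambda P_\lambda\,[qv]_\lambda/[v]_\lambda$.

Now let $x'$ and $y'$ be the variables with index greater than $m$. Let $K'$
be the product of the factors of $K$ with $\min(i,j)\le m$. It is symmetric
in $x'$ and in $y'$. For an indeterminate $v$, put
\[
K_v:=K'\sum_\lambda b_\lambda\frac{[qv]_\lambda}{[v]_\lambda}
P_\lambda(x')P_\lambda(y').
\]
By \eqref{eq-cauchy0}, $K_0=K$. Expand $K_v$ in the basis
$\cP_\gamma(x)\cP^*_\nu(y)$. The coefficients are rational in $v$ and regular
at $v=0$.

Fix a degree and take $N$ large. In $N$ variables we have
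$\Omega_N=K'\,\Omega_{N-m}(x';y')$. By the first paragraph, applying $\cS$ in
$x$ to $\Omega_N$ gives $K_v$ with $v=t^{N-m}$. By \eqref{eq-MN}, the
coefficient of $\cP_\gamma(x)$ in this expression lies in $V_\gamma^*$. Thus
the coefficient of $\cP_\gamma(x)\cP_\nu^*(y)$ in $K_v$ vanishes at
$v=t^{N-m}$ when $\gamma$ and $\nu$ are in different classes. This holds for
all large $N$, so that coefficient is identically zero. Now set $v=0$.
\end{proof}

\subsection{Principal specialization}

\begin{lem}\label{lem-eval}
The value of $\cP_\nu$ at
$\big(1,t,\ldots,t^{m-1};[(t^m-u)/(1-t)]\big)$ is a nonzero multiple of
$e_\nu(u)$, with a multiplier independent of $u$.
\end{lem}

\begin{proof}
Work with $\ell$ variables $y_j$, and for $0\le k\le m$ put
\[
G_k(y):=\prod_{j=1}^\ell\frac{(q^{\chi(j\le k)}uy_j)_\infty}{(y_j)_\infty}.
\]
Let $k\ge1$. The series $G_{k-1}$ is symmetric in $y_k,\ldots,y_\ell$, and
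\[
(\omega^*)^{-1}G_{k-1}=G_{k-1}(y_2,\ldots,y_\ell,qy_1)=(1-y_1)G_k .
\]
Since $G_k$ is symmetric in $y_1,\ldots,y_k$, equation \eqref{eq-Tx} gives
\[
(Y_k^*)^{-1}G_{k-1}=T^*_{k-1}\cdots T^*_1(1-y_1)G_k=(t^{1-k}-y_k)G_k .
\]
Also $G_{k-1}=(1-uy_k)G_k$. Hence
\begin{equation}\label{eq-Grec}
\big(1-u(Y_k^*)^{-1}\big)G_{k-1}=(1-ut^{1-k})G_k .
\end{equation}

By \eqref{eq-binom} and the case $m=0$ of Lemma~\ref{lem-line}, the
coefficient of $E_\nu^*$ in $G_0$ is a nonzero multiple of $[u]_{\nu^+}$. The
eigenvalue of $(Y_k^*)^{-1}$ on $E^*_\nu$ is $\bar\nu_k$. So by
\eqref{eq-Grec} the coefficient of $E^*_\nu$ in $G_m$ is the same multiple of
$e_\nu(u)$.

For $u=t^N$ we have $G_m=K(\rho_N;y)$. By Proposition~\ref{prop-cauchy}, the
coefficient is then a multiple of $\cP_\nu(\rho_N)$, with a multiplier
independent of $N$. This proves the lemma at $u=t^N$ for all large $N$. Both
sides are rational in $u$, so it holds identically.
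\end{proof}

From now on we scale $\cP_\nu$ so that the multiplier in
Lemma~\ref{lem-eval} is $1$. The lemma shows that $e_\nu(u)$ is a polynomial
for $\nu\in\N^\ell$, and by \eqref{eq-e} its coefficients lie in
$\Z[q,t^{\pm1}]$. In $N\ge\ell$ variables,
\begin{equation}\label{eq-norm}
\cP_\nu=\frac{e_\nu(t^N)}{E_\nu(\rho_N)}\,\cS E_\nu .
\end{equation}
By (E1) and (E4), the coefficients of $\cP_\nu$ are regular at $t=q^c$. For
example, if $m=1$ then $\cP_{(1)}=(1-qt)x_1+q(1-t)p_1[X]$ and
$e_{(1)}(u)=1-qu$.

\begin{lem}\label{lem-H}
For $\nu\in\N^\ell$, $N\ge\ell\ge m$ and $y=(y_1,\ldots,y_n)$, we have
\[
K(\bar\nu^{-1};y)=K(\rho_N;y)\,H_\nu(y),
\]
where $\nu$ is padded to length $N$.
\end{lem}

\begin{proof}
Write $l_i=l_i(\nu)$. Since $(q^kw)_\infty=(w)_\infty/(w)_k$, the factor
$(i,j)$ of the left-hand side is
\[
\frac{(t^{l_i+1}y_j)_\infty}{(t^{l_i}y_j)_\infty}\cdot
\frac{(t^{l_i}y_j)_{\varepsilon_{ij}-\nu_i}}
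{(t^{l_i+1}y_j)_{\varepsilon'_{ij}-\nu_i}} .
\]
The first fractions multiply, over $1\le i\le N$, to
$(t^Ny_j)_\infty/(y_j)_\infty$. For $i>\ell$, the second fraction is
$(1-t^{i-1}y_j)/(1-t^iy_j)$ if $j\le m$, and is $1$ if $j>m$. For $j\le m$
these multiply to $(1-t^\ell y_j)/(1-t^Ny_j)$. Now compare with
\eqref{eq-H} and \eqref{eq-Krho}.
\end{proof}

\section{The moments of the weight}\label{sec-mom}

In this section the Hecke operators act on $n$ variables. We first relate
consecutive values of $m$.

\begin{lem}\label{lem-aomoto}
For $1\le m\le n$,
\[
(1-q^{a+1}t^{n-1}Y_m)\,g_m=(1-q^{a+b+1}t^{n-m})\,g_{m-1}.
\]
\end{lem}

\begin{proof}
The polynomial $g_m$ is symmetric in $x_1,\ldots,x_m$, so
$T_1^{-1}\cdots T_{m-1}^{-1}g_m=t^{1-m}g_m$. Next,
\[
\omega g_m=g_{m-1}\,
\frac{(1/(qx_n))_{a+1}(q^2x_n)_b}{(1/x_n)_a(qx_n)_b}
=g_{m-1}\Big(q^b-\frac1{qx_n}\Big).
\]
As $g_{m-1}$ is symmetric in $x_m,\ldots,x_n$, equation \eqref{eq-Tx} yields
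\[
Y_mg_m=t^{1-n}\Big(q^bt^{n-m}-\frac1{qx_m}\Big)g_{m-1}.
\]
Combine this with $g_m=(1-q^a/x_m)g_{m-1}$.
\end{proof}

Let $A,B$ be indeterminates. Define a linear functional $\cM$ on
$\F(A,B)[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by its values on a basis:
\begin{equation}\label{eq-mu}
\cM\big(E^*_\eta(x^{-1})\big):=\mu_\eta:=
(qBt^{n-1})^{|\eta|}E^*_\eta(\rho_n^{-1})
\frac{[B^{-1}]_{\eta^+}}{e_\eta(qAt^{n-1})},\qquad\eta\in\Z^n .
\end{equation}

\begin{prop}[Rationality]\label{prop-rat}
Let $f$ be a Laurent polynomial whose coefficients are regular at
$(t,A,B)=(q^c,q^a,q^b)$. Then $\cM(f)$ is regular there, and at that point
\[
\CT_xf(x)g_m(x)W(x)=M_m\,\cM(f).
\]
For $m=n$ the value $a=-1$ is also allowed.
\end{prop}

\begin{proof}
By (E1) it is enough to take $f=E_\eta^*(x^{-1})$. We have
\[
\frac1{e_\eta(u)}=\prod_{j=1}^m(1-ut^{1-j})
\prod_{j=1}^n\frac1{(ut^{-l_j(\eta)})_{\eta_j+\chi(j\le m)}} .
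\]
At the given point and with $u=qAt^{n-1}$, the arguments of these
$q$-shifted factorials are positive powers of $q$. Those in
$[B^{-1}]_{\eta^+}$ are nonpositive powers of $q$. Hence $\mu_\eta$ is
regular. It remains to show that $\langle g_m,E_\eta\rangle=M_m\mu_\eta$.

Let $m=0$ and $\lambda=\eta^+$. Then
$\cS E_\eta=E_\eta(\rho_n)P_\lambda/P_\lambda(\rho_n)$, so \eqref{eq-proj}
gives
\[
\langle g_0,E_\eta\rangle
=\frac{E_\eta^*(\rho_n^{-1})}{P_\lambda(\rho_n^{-1})}
\CT_xP_\lambda(x^{-1})g_0(x)W(x).
\]
The claim follows from \eqref{eq-KM} and
$P_\lambda(\rho_n)=t^{(n-1)|\lambda|}P_\lambda(\rho_n^{-1})$.

For $m=n$ we have $e_\eta(u)=[qu]_{\eta^+}$. So $g_n$, $M_n$ and $\mu_\eta$
are those of the case $m=0$ with $a+1$ in place of $a$. This settles $m=n$,
including $a=-1$.

Finally, take the coefficient of $E_\eta$ in Lemma~\ref{lem-aomoto}. By (E6),
\[
\langle g_{m-1},E_\eta\rangle
=\frac{1-q^{a+1}t^{n-1}\bar\eta_m}{1-q^{a+b+1}t^{n-m}}\,
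\langle g_m,E_\eta\rangle ,
\]
and the denominator is nonzero. By \eqref{eq-M} and \eqref{eq-e}, the
quantity $M_m\mu_\eta$ satisfies the same recursion. Descending induction
from $m=n$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

For $\eta\in\Z^n$ put $S_\eta:=(\cS E_\eta)^*$, in $n$ variables. The
$S_\eta(x^{-1})$ span the $m$-symmetric Laurent polynomials, and
$S_\eta(\rho_n^{-1})=E^*_\eta(\rho_n^{-1})$. The ratio
$\mu_\eta/E^*_\eta(\rho_n^{-1})$ is constant on a class, so
\begin{equation}\label{eq-MS}
\cM\big(S_\eta(x^{-1})\big)=\mu_\eta .
\end{equation}
In this section $\widetilde\cP_\nu$ is defined with the generic shift
$(t/(qB)-A)/(1-t)$, which specializes to the one in \eqref{eq-tilde}.

\begin{prop}\label{prop-generic}
For $\eta\in\Z^n$ and $\nu\in\N^\ell$, the following holds in $\F(A,B)$:
\begin{equation}\label{eq-generic}
\cM\big(S_\eta(x^{-1})\widetilde\cP_\nu(x)\big)
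=\mu_\eta\,(qBt^{n-1})^{-|\nu|}\,e_\nu(qABt^{n-1})\,H_\nu(\bar\eta/B).
\end{equation}
\end{prop}

\subsection{A sum over spectral vectors}
Fix $N\ge\max(n,\ell)$ and an indeterminate $z$. For $y=(y_1,\ldots,y_n)$
write $G(y):=K(\rho_N;y)$. Let $\gamma$ run over representatives of the
classes in $\N^n$, and put
\[
w_\gamma:=\beta_\gamma\,\cP_\gamma(\rho_N)\,\cP_\gamma^*(\rho_n^{-1}).
\]

\begin{lem}\label{lem-sum}
For $\eta\in\Z^n$ and $\nu\in\N^\ell$, the following holds in $\F[[z]]$:
\begin{equation}\label{eq-sum}
\sum_\gamma w_\gamma z^{|\gamma|}\,S_\eta(\bar\gamma)\,
\cP_\nu(\bar\gamma^{-1},t^n,\ldots,t^{N-1})
=E^*_\eta(\rho_n^{-1})\,e_\nu(t^N)\,G(z\bar\eta)\,H_\nu(z\bar\eta).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta\in\N^n$ first. In Proposition~\ref{prop-cauchy}, take $N$ variables
$x=\bar\nu^{-1}$ and $n$ variables $y=z\bar\eta$. Only classes that meet
$\N^n$ contribute, so
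\[
K(\bar\nu^{-1};z\bar\eta)=\sum_\gamma\beta_\gamma z^{|\gamma|}
\cP_\gamma(\bar\nu^{-1})\,\cP_\gamma^*(\bar\eta).
\]
When $\gamma$ is padded to length $N$, its inverse spectral vector is
$(\bar\gamma^{-1},t^n,\ldots,t^{N-1})$. Use Lemma~\ref{lem-dual} in $N$
variables, and its starred form in $n$ variables:
\[
\cP_\gamma(\bar\nu^{-1})=\cP_\gamma(\rho_N)
\frac{\cP_\nu(\bar\gamma^{-1},t^n,\ldots,t^{N-1})}{e_\nu(t^N)},\qquad
\cP^*_\gamma(\bar\eta)=\cP^*_\gamma(\rho_n^{-1})
\frac{S_\eta(\bar\gamma)}{E^*_\eta(\rho_n^{-1})} .
\]
Together with Lemma~\ref{lem-H}, this gives \eqref{eq-sum}.

Replacing $\eta$ by $\eta-1^n$ multiplies $S_\eta(\bar\gamma)$ by
$q^{-|\gamma|}t^{\binom n2}$ and $E_\eta^*(\rho_n^{-1})$ by $t^{\binom n2}$,
and divides $\bar\eta$ by $q$. Thus the identity for $\eta-1^n$ is the one
for $\eta$, with $z$ replaced by $z/q$ and multiplied by $t^{\binom n2}$.
This covers all $\eta\in\Z^n$.
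\end{proof}

\subsection{The special points}

\begin{proof}[Proof of Proposition~\ref{prop-generic}]
Specialize
\begin{equation}\label{eq-spec}
B=1/z,\qquad A=zt^{N-n+1}/q,\qquad\text{and put }s:=z/(qt^{n-1}).
\end{equation}
Since $z$ is an indeterminate, no denominator in \eqref{eq-mu} or
\eqref{eq-generic} vanishes. For an $m$-symmetric Laurent polynomial $f$ with
coefficients in $\F(z)$, define
\[
L(f):=\frac1{G(z\rho_n^{-1})}\sum_\gamma w_\gamma z^{|\gamma|}
f(s\bar\gamma^{-1})\ \in\ \F((z)).
\]
From \eqref{eq-Krho} and \eqref{eq-e} we obtain
\[
\frac{G(z\bar\eta)}{G(z\rho_n^{-1})}=\frac{[z]_{\eta^+}}{e_\eta(t^Nz)} .
\]
Moreover $t^Nz=qAt^{n-1}$ and $s^{-1}=qBt^{n-1}$. So the case $\nu=0$ of
Lemma~\ref{lem-sum} says that $L(S_\eta(x^{-1}))=\mu_\eta$. By \eqref{eq-MS},
the functionals $L$ and $\cM$ agree on all $m$-symmetric Laurent polynomials.

Under \eqref{eq-spec} the shift is
\[
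\frac{t/(qB)-A}{1-t}=\frac{st^n-st^N}{1-t}=st^n+\cdots+st^{N-1}.
\]
By homogeneity,
\[
\widetilde\cP_\nu(s\bar\gamma^{-1})
=s^{|\nu|}\cP_\nu(\bar\gamma^{-1},t^n,\ldots,t^{N-1}).
\]
Lemma~\ref{lem-sum} therefore gives
\[
\cM\big(S_\eta(x^{-1})\widetilde\cP_\nu\big)
=L\big(S_\eta(x^{-1})\widetilde\cP_\nu\big)
=\mu_\eta\,s^{|\nu|}\,e_\nu(t^N)\,H_\nu(z\bar\eta).
\]
As $t^N=qABt^{n-1}$, this is \eqref{eq-generic} at $A=t^{N-n+1}/(qB)$. Both
sides of \eqref{eq-generic} are rational in $A$ over $\F(B)$, and they agree
for every $N\ge\max(n,\ell)$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The coefficients of $S_\eta(x^{-1})\widetilde\cP_\nu(x)$ are regular at
$(t,A,B)=(q^c,q^a,q^b)$. By Proposition~\ref{prop-rat}, the rational function
in \eqref{eq-generic} is regular there, and $M_m$ times its value is
$\langle g_m\widetilde\cP_\nu,\cS E_\eta\rangle$. Since
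$g_m\widetilde\cP_\nu$ is $m$-symmetric, \eqref{eq-proj} allows us to remove
$\cS$. The result is \eqref{eq-main}.
\end{proof}

\section{Proofs of the corollaries}\label{sec-cor}

\subsection{Antisymmetrization}
We need the action of $\cA_r$ on the kernel.

\begin{lem}\label{lem-AK}
For $r\le m$, with $\cA_r$ acting on $x$, we have
$\cA_rK(x;y)=D_r(x;y)K(x;y)$.
\end{lem}

\begin{proof}
The kernel $K$ is a series symmetric in $x_1,\ldots,x_r$, multiplied by
\[
f:=\prod_{1\le i<j\le r}(1-tx_iy_j)(1-x_jy_i).
\]
The antisymmetrization of $f$ is
\[
\det_{1\le k,i\le r}\Big(\prod_{j=i+1}^r(1-tx_ky_j)
\prod_{j=1}^{i-1}(1-x_ky_j)\Big)
=\prod_{1\le i<j\le r}(x_i-x_j)(y_i-ty_j).
\]
This determinant is a case of \cite[Lemma 3]{Kra}. To check it, note that it
is antisymmetric and has degree at most $r-1$ in each $x_k$. It is thus the
Vandermonde product times a function of $y$. That function is read off at
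$x_k=1/y_k$, where the matrix is triangular. Now apply \eqref{eq-A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-anti}]
In the proof of Lemma~\ref{lem-sum}, apply $\cA_r$ to the Cauchy identity
before substituting $x=\bar\nu^{-1}$. Use Lemma~\ref{lem-AK} and the second
identity of Lemma~\ref{lem-dual}. We obtain \eqref{eq-sum} with $\cA_r\cP_\nu$
on the left and an extra factor $D_r(\bar\nu^{-1};z\bar\eta)$ on the right.

The polynomial $\cA_r\widetilde\cP_\nu$ is still $m$-symmetric, and the
functional $L$ has not changed. So the rest of Section~\ref{sec-proof}
applies and proves the first assertion.

For the second, put $f:=g_m\cA_r\widetilde\cP_\nu$. Since $g_m$ is symmetric
in $x_1,\ldots,x_r$, we have $T_if=-f$ for $i<r$. By (E6),
\[
\langle f,\cA_rE_\eta\rangle
=\sum_\sigma(-t)^{\operatorname{inv}\sigma}
\langle T_\sigma^{-1}f,E_\eta\rangle
=\langle f,E_\eta\rangle\sum_\sigma t^{\operatorname{inv}\sigma},
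\]
and the last sum is $\prod_{i=1}^r(1-t^i)/(1-t)$.
\end{proof}

\subsection{The Pieri rule}

\begin{proof}[Proof of Corollary~\ref{cor-pieri}]
Take $m=\ell=n$, $B=1/z$ and $A=tz/q$ in Proposition~\ref{prop-generic}. The
shift is then zero. By \eqref{eq-norm} we have
$\widetilde\cP_\nu=e_\nu(t^n)E_\nu/E_\nu(\rho_n)$. For $\eta\in\N^n$ with
$|\eta|=|\nu|+r$, we obtain
\begin{equation}\label{eq-pieri}
\cM\big(E^*_\eta(x^{-1})E_\nu(x)\big)
=\Big(\frac{qt^{n-1}}z\Big)^{r}E_\nu(\rho_n)E^*_\eta(\rho_n^{-1})
\frac{[z]_{\eta^+}}{[qt^nz]_{\eta^+}}\,H_\nu(z\bar\eta).
\end{equation}
By \eqref{eq-mu}, the left-hand side is regular at $z=1/t$. The factors in
front of $H_\nu$ are regular and nonzero there. Hence $H_\nu(z\bar\eta)$ is
regular at $z=1/t$.

Put $z=1/t$ and $t=q^c$. This is the case $a=-1$, $b=c$ of
Proposition~\ref{prop-rat}. Here
\[
g_n=\prod_{i=1}^n(qx_i)_c=\sum_{k\ge0}q^k\psi_k,
\qquad M_n=\langle1,1\rangle .
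\]
By homogeneity only $k=r$ contributes, so the left-hand side of
\eqref{eq-pieri} equals
$q^r\langle\psi_rE_\nu,E_\eta\rangle/\langle1,1\rangle$. Dividing by
$q^r\mathcal N_\eta$ gives the coefficient of $E_\eta$ in $\psi_rE_\nu$. The
stated formula thus holds at $t=q^c$ for all large $c$. Both sides are
rational in $t$, so it holds in $\F$.
\end{proof}

\end{document}
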